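# Three Quantifiers Suffice for Parametric Recognizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametric Büchi arithmetic is the first-order logic of $(\mathbb Z;0,1,+,V_t,\le)$ with the base $t$ left as a parameter. Kaszycki, Mansutti and Starchak proved that it has the expressive power of parametric symbolic automata, translating automata into the $\exists^*\forall^*\exists^*$ fragment. For a fixed base, $\exists^*\forall^*$ was known to suffice.

We show that the prefix $\exists\forall\forall$ suffices, for every automaton, in every arity, and for all bases at once. So does $\exists\forall\exists$, whereas $\exists^*\forall$ fails in every base. These results determine exactly which quantifier prefixes are expressively complete. We also show that, once multiplication by $t$ is added, the existence of a base satisfying a sentence is undecidable already for existential sentences and for universal ones. This was previously known for $\exists^*\forall^*$.

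## 1 Introduction

For an integer $k\ge2$, let $V_k(x,p)$ say that $p$ is the largest power of $k$ dividing $x$. By the Büchi–Bruyère theorem [3], addition and $V_k$ define precisely the relations that finite automata recognize in base $k$.

Kaszycki, Mansutti and Starchak [8] recently made this correspondence uniform in the base. They study *families* $\mathcal F$, which assign a set $\mathcal F(t)\subseteq\mathbb Z^n$ to each base $t\ge2$. The transitions of their automata carry Presburger constraints on $t$ and the current digits.

**Theorem 1.1** ([8, Section 3]). *A family is recognizable by a parametric symbolic automaton if and only if it is definable in parametric Büchi arithmetic. In that case it has an $\exists^*\forall^*\exists^*$ definition.*

### 1.1 The quantifier cost of the Büchi–Bruyère theorem

For a fixed base, Villemaire [11] translated automata into $\exists^*\forall^*\exists^*$ formulas. Haase and Różycki [7] improved this to $\exists^*\forall^*$ and proved that $\exists^*$ is insufficient. In these translations, as in that of [8], the number of quantifiers grows with the automaton.

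The extra alternation in Theorem 1.1 is attributed in [8] to the absence of the map $x\mapsto t\cdot x$. That map cannot be defined: it is shown there that adding it makes the $\exists^*\forall^*$ fragment undecidable.

### 1.2 Our contributions

We remove the extra alternation and bound the number of quantifiers by an absolute constant.

**Theorem 1.2** (Three quantifiers). *Every recognizable family has a definition $\exists y\,\forall u\,\forall z\;\psi$ and a definition $\exists y\,\forall u\,\exists z\;\psi'$, with $\psi$ and $\psi'$ quantifier-free. Both can be computed from the automaton.*

This improves on [7] even when the base is fixed. It is also best possible. Call a word over $\{\exists,\forall\}$ *complete* if every recognizable family has a prenex definition with that prefix.

**Theorem 1.3** (Classification). *A prefix is complete if and only if it contains one of*
$$\exists\forall\forall,\qquad\exists\forall\exists,\qquad\forall\exists\exists,\qquad\forall\exists\forall$$
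*as a subsequence. The same classification holds in each fixed base.*

Our last result sharpens the undecidability theorem of [8]. The EXISTENCE and UNIVERSALITY problems ask whether a formula is satisfiable in some base and in every base, respectively. Without multiplication by $t$, both are decidable, by [6] for existential formulas and by [8] in general.

**Theorem 1.4.** *For existential formulas of parametric Büchi arithmetic with $x\mapsto t\cdot x$, EXISTENCE is $\Sigma^0_1$-complete and UNIVERSALITY is $\Pi^0_1$-complete. Hence EXISTENCE is undecidable for both $\exists^*$ and $\forall^*$ sentences.*

Three ideas have precedents elsewhere. Packing a run into one witness parallels Thomas's theorem that one existential set quantifier suffices for regular languages [10]. The verification by short sums in Section 3.3 is inspired by simultaneous-message protocols in which players report counts to a referee [2]. The congruence used in Section 5 is a familiar tool over polynomial rings; see Denef [4] and, for linear equations with monomial constraints, Dong [5].

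## 2 Preliminaries

We write $[a..b]$ for an interval of integers and $\{r\}$ for the fractional part of a real $r$. Its distance to $\mathbb Z$ is $\|r\|$. Floors and fractional parts of vectors are taken coordinatewise.

### 2.1 Logic notation

Formulas are first-order formulas over the signature $\{0,1,+,V_t,\le\}$. In particular, the arguments of $V_t$ are terms, such as $3u+1$. If only variables are allowed as arguments, as in the grammar of [8], naming the terms turns $\exists\forall\forall$ into $\exists\forall^*$. Linear inequalities with rational coefficients are abbreviations.

Three observations will be useful.

- The formula $V_t(z,p)\lor V_t(z+p,p)$ says that $p$ is a power of $t$ dividing $z$.
- If $p$ is a power of $t$ dividing $z$, then $\lnot V_t(z,p)$ says that $t$ divides $z/p$.
- For a constant $k$, the statement $t\ge k$ is the quantifier-free formula $\bigwedge_{2\le j<k}\lnot V_t(j,j)$. Thus $t=k$ is quantifier-free too.

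### 2.2 Encodings and automata

The $i$-th digit of $\mathbf x\in\mathbb Z^n$ is $\mathbf d_i=\lfloor\mathbf x/t^i\rfloor-t\lfloor\mathbf x/t^{i+1}\rfloor$. The *encodings* of $\mathbf x$ are the words $\mathbf d_{h-1}\cdots\mathbf d_0$ with $h\ge1$ and $-t^{h-1}\le x_j<t^{h-1}$ for all $j$. This is the $t$'s complement notation.

A *parametric symbolic automaton* has a finite set $Q$ of states, an initial state, final states, and finitely many edges. Each edge is labelled by a Presburger formula in $t$ and a digit vector $\mathbf d$. The automaton recognizes the family of tuples that have an accepted encoding. By [8, Section 3.2], we may assume that it accepts *every* encoding of those tuples.

After eliminating quantifiers and splitting edges, each label is a conjunction of constraints
$$\mathbf a\cdot\mathbf d+bt+c\ge0\qquad\text{and}\qquad\mathbf a\cdot\mathbf d+bt+c\equiv0\pmod m,$$
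with integer coefficients and one modulus $m$ for the whole automaton.

## 3 A three-quantifier Büchi–Bruyère theorem

Fix an automaton as above, recognizing a family $\mathcal F$. We first describe what two quantifiers can check about a witness $y$. We then construct suitable checks for all large bases at once, and for each remaining base separately.

### 3.1 Local conditions

A *form* is a rational linear combination of $x_1,\dots,x_n,y$. A *test* on a form $\Lambda$ is one of the following statements about a power $p$ of $t$. Here $I$ is a bounded interval with rational endpoints, and $m'\ge1$ and $r$ are integer constants.

1. $\Lambda/p\in I+m'\mathbb Z$.
2. $\Lambda/p\in I+m't\mathbb Z$.
3. $p\equiv r\pmod{m'}$.
4. A quantifier-free formula in $\mathbf x,y,p$.

A *local condition* is a Boolean combination of tests **on a single form**. It *holds* if it is true at every power $p$ of $t$. For rational constants $\lambda,r,\delta$, the statement $\|\lambda\Lambda/p+r\|\le\delta$ is a finite disjunction of tests of the first kind.

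A finite set of local conditions *captures* $\mathcal F$ in base $t$ if $\mathcal F(t)$ consists of the $\mathbf x$ for which some $y\in\mathbb Z$ makes all of them hold.

**Lemma 3.1.** *If one finite set of local conditions captures $\mathcal F$ in every base, then $\mathcal F$ has definitions with prefixes $\exists\forall\forall$ and $\exists\forall\exists$.*

*Proof.* Let $M$ be a common multiple of the moduli $m'$, and let the integer $R$ be an upper bound for all the intervals $I$. For a condition $\Theta$ on $\Lambda$, put
$$\chi(p,z):=\bigl(V_t(z,p)\lor V_t(z+p,p)\bigr)\land Rp\le\Lambda-Mz<(R+M)p.$$
If $p$ is a power of $t$, exactly one $z$ satisfies $\chi$. Otherwise none does. For this $z$, let $\xi=(\Lambda-Mz)/p\in[R,R+M)$.

A test of the first kind says that $\xi\in I+m'\mathbb Z$, which is a Boolean combination of linear inequalities. A test of the second kind says that, for some integer $h$,
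$$\xi-m'h\in I\quad\text{and}\quad\lnot V_t\bigl((M/m')z+hp,\;p\bigr).$$
Only finitely many $h$ are possible, and all are non-negative. Tests of the third kind depend only on $r=p\bmod M$. So for each $r\in[0..M-1]$ there is a quantifier-free $\theta(p,z)$ that expresses $\Theta$ whenever $\chi(p,z)$ holds and $p\equiv r\pmod M$.

Number the pairs $(\Theta,r)$ from $1$ to $J$. Write $r_j,\chi_j,\theta_j$ for the corresponding data, and let $p_j$ be the term $M(u+j)+r_j$. The first definition is
$$\exists y\,\forall u\,\forall z\;\bigwedge_j\bigl(\chi_j(p_j,z)\to\theta_j(p_j,z)\bigr).$$

For the second, put $H=2MJ$. The numbers $p_j$ are distinct and differ by less than $MJ$, so at most one of them is a power of $t$ that is at least $H$. To the pairs $(j,p)$ with $1\le p<H$ and $p\equiv r_j\pmod M$, assign distinct integers $u_{j,p}<-J$. At these values of $u$, every $p_j$ is negative. Let $\psi'$ be the conjunction of all the implications
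$$V_t(p_j,p_j)\land p_j\ge H\;\to\;(\chi_j\land\theta_j)(p_j,z),$$
$$u=u_{j,p}\land V_t(p,p)\;\to\;(\chi_j\land\theta_j)(p,z).$$
For each $u$, at most one premise is true. Hence $\forall u\,\exists z\,\psi'$ says that all the conditions hold. ∎

### 3.2 Large bases

**Proposition 3.2.** *There are a constant $t_0$ and a finite set of local conditions capturing $\mathcal F$ in every base $t\ge t_0$.*

The witness $y$ will have bounded digits, and the residues of $\lfloor y/p\rfloor$ modulo several primes will describe a run. Conditions on $y$ check that this description is consistent. Conditions on other forms check that it agrees with $\mathbf x$.

A condition on $L+y$ sees the linear form $L$ only up to the error introduced by $y$. We overcome this by also inspecting $KL+y$, where $K$ is chosen after the bound on the digits.

**Constants.** Add the inequalities $d_j\ge0$ and $t-1-d_j\ge0$ to every label. For each inequality $g(\mathbf d)=\mathbf a\cdot\mathbf d+bt+c\ge0$ of the automaton, let $L_g=\mathbf a\cdot\mathbf x$. Choose a rational $\varepsilon\in(0,\frac1{16}]$ and an integer $B\ge1$ such that
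$$\varepsilon\sum_j|a_j|\le\tfrac1{16}\quad\text{and}\quad\sum_j|a_j|+|c|\le B\qquad\text{for every }g.$$
Let $\Phi=[0,1)\cap\frac\varepsilon3\mathbb Z$.

For each $g$ we introduce one *sign switch*. We also introduce *gap switches* $(g,\tilde\alpha,\iota)$, for $\tilde\alpha\in\{\mathbf a\cdot\boldsymbol\varphi-c:\boldsymbol\varphi\in\Phi^n\}$ and $\iota\in\{0,1\}$. A *symbol* is a tuple $\sigma=(q,e,\boldsymbol\rho,\boldsymbol\varphi,S)$ consisting of a state $q$, an edge $e$ or the mark $e=\bot$, vectors $\boldsymbol\rho\in[0..m-1]^n$ and $\boldsymbol\varphi\in\Phi^n$, and a set $S$ of switches.

Choose distinct primes, all larger than $3m/\varepsilon$: a prime $\pi_\sigma$ for each symbol, a prime $\varpi_j$ for each coordinate, and primes $\pi_s,\pi'_s$ for each switch. Let $\Pi$ be $m$ times their product, and set
$$C=B+\Pi,\qquad K=4C.$$

Only now do we attach to each switch $s$ a form $A_s$ and a test $T_s$.

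- For the sign switch of $g$, take $A_s=L_g$. The test is $(A_s+y)/p\in[0,\frac12)+\mathbb Z$.
- For $s=(g,\tilde\alpha,\iota)$, put $\kappa=K+\iota$ and $A_s=\kappa L_g$. The test is $(A_s+y)/p\notin[-\kappa C,\ \kappa(\tilde\alpha-\frac12))+t\mathbb Z$.

None of these choices depends on $t$. From now on, $t$ is sufficiently large in terms of them.

**Conditions on $y$.** The first condition is imposed at every power $p$.

- **(A1)** $y\ge1$ and $y/p\in[0,C)+t\mathbb Z$.

It says that all digits of $y$ are below $C$. Consequently, $tp\le y$ is equivalent to $Cp\le y$. The remaining conditions are imposed only when $p\le y$.

- **(A2)** $\lfloor y/p\rfloor\equiv1\pmod m$, and exactly one $\pi_\sigma$ divides $\lfloor y/p\rfloor$. We call this $\sigma=(q,e,\boldsymbol\rho,\boldsymbol\varphi,S)$ the *symbol at $p$*.
- **(A3)** $\bigl\|\frac y{\varpi_jp}+\frac{\rho_j+\varphi_j}m\bigr\|\le\frac{2\varepsilon}{3m}$ for every $j$.
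- **(A4)** $\bigl\|\frac y{\pi_sp}-\frac y{\pi'_sp}\bigr\|\ge\frac38$ for every $s\in S$.
- **(A5)** $e=\bot$ if and only if $y<Cp$, and in that case $q$ is initial. If $p=1$, then $q$ is final, $e\ne\bot$ and $\boldsymbol\varphi=\mathbf0$.

When $Cp\le y$, tests at $p$ also reveal the symbol $\sigma^+=(q^+,e^+,\boldsymbol\rho^+,\boldsymbol\varphi^+,S^+)$ at $tp$. Indeed, a prime $\pi$ divides $\lfloor y/(tp)\rfloor$ exactly when $y/p\in[0,C)+\pi t\mathbb Z$.

They reveal $t\bmod m$ as well. If $r<C$ is the digit with $y/p\in[r,r+1)+t\mathbb Z$, then (A2) at $p$ and $tp$ gives $t\equiv1-r\pmod m$. The following is therefore a local condition.

- **(A6)** If $Cp\le y$, then:
  - $e$ leads from $q^+$ to $q$, and its congruences hold for $\mathbf d=\boldsymbol\rho-t\boldsymbol\rho^+$.
  - If $e^+=\bot$, then $-p\le x_j<p$ for all $j$.
  - For each inequality $g$ of $e$, put $\tilde\eta=\mathbf a\cdot\boldsymbol\varphi^++b$ and $\tilde\alpha=\mathbf a\cdot\boldsymbol\varphi-c$. We require $\tilde\eta\ge-\frac18$. If $\tilde\eta\le\frac18$, we further require that $S^+$ contains the sign switch of $g$ and that $S$ contains $(g,\tilde\alpha,0)$ or $(g,\tilde\alpha,1)$.

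**Conditions on other forms.** For $p\le y$, every coordinate $j$ and every switch $s$:

- **(B1)** $\bigl\|\frac{x_j}{mp}+\frac y{\varpi_jp}\bigr\|\le\frac\varepsilon{3m}$.
- **(B2)** $\bigl\|\frac{A_s}{\pi_sp}+\frac y{\pi'_sp}\bigr\|\le\frac18$.
- **(B3)** If $\bigl\|\frac{A_s+y}{\pi_sp}\bigr\|\ge\frac14$, then $T_s$ is true.

*Proof of Proposition 3.2.* **Soundness.** Suppose that all the conditions hold. Let $t^h$ be the largest power not exceeding $y$, and index the symbol at $t^i$ and its components by $i$. By (A5), $h\ge1$. By (A4), (B2) and (B3), the test $T_s$ is true at $t^i$ for every $s\in S_i$.

By (A3) and (B1), there are integer vectors $\mathbf N_i\equiv\boldsymbol\rho_i\pmod m$ such that $\mathbf f_i:=\mathbf x/t^i-\mathbf N_i$ is within $\varepsilon$ of $\boldsymbol\varphi_i$ in each coordinate. In particular, $\mathbf N_0=\mathbf x$. For $i<h$, put
$$\mathbf d_i=\mathbf N_i-t\mathbf N_{i+1}=t\mathbf f_{i+1}-\mathbf f_i.$$

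Consider an inequality $g$ of $e_i$. Define $\eta=\mathbf a\cdot\mathbf f_{i+1}+b$, $\alpha=\mathbf a\cdot\mathbf f_i-c$ and $w=t\{y/t^{i+1}\}\in[0,C)$. For every integer $\kappa$,
$$g(\mathbf d_i)=t\eta-\alpha,\qquad|\eta-\tilde\eta|\le\tfrac1{16},\qquad|\alpha-\tilde\alpha|\le\tfrac1{16},\tag{1}$$
$$\frac{L_g+y}{t^{i+1}}\equiv\eta+\frac wt\pmod1,\qquad\frac{\kappa L_g+y}{t^i}\equiv\kappa t\eta+w\pmod t.\tag{2}$$

We claim that $g(\mathbf d_i)\ge0$. If $\tilde\eta>\frac18$, then $g(\mathbf d_i)\ge t/16-B-1\ge0$.

Otherwise $|\eta|\le\frac3{16}$, so $\eta+w/t\in[-\frac3{16},\frac14]$. The sign test at $t^{i+1}$ gives $\eta+w/t\ge0$, and hence $t\eta>-C$. If the integer $g(\mathbf d_i)$ were negative, then (1) would give $t\eta\le\tilde\alpha-\frac{15}{16}$. For both $\kappa\in\{K,K+1\}$ we would obtain
$$-\kappa C<\kappa t\eta+w<\kappa(\tilde\alpha-\tfrac{15}{16})+C<\kappa(\tilde\alpha-\tfrac12).$$
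By (2), both gap tests would fail at $t^i$, contrary to (A6). This proves the claim.

Thus $\mathbf d_i$ satisfies the whole label of $e_i$, including the bounds $\mathbf d_i\in[0..t-1]^n$. Since $\mathbf N_0=\mathbf x$, the $\mathbf d_i$ are the digits of $\mathbf x$. By (A5) and (A6), the edges $e_{h-1},\dots,e_0$ form an accepting run on an encoding of $\mathbf x$.

**Completeness.** Let $e_{h-1},\dots,e_0$ be an accepting run on an encoding of $\mathbf x$, through the states $q_h,\dots,q_0$, and put $e_h=\bot$. Take $\mathbf N_i=\lfloor\mathbf x/t^i\rfloor$ and $\boldsymbol\rho_i=\mathbf N_i\bmod m$. Obtain $\boldsymbol\varphi_i$ by rounding $\mathbf f_i=\{\mathbf x/t^i\}$ down to $\Phi^n$.

For an inequality $g$ of $e_i$, the relations (1) hold and $t\eta\ge\alpha\ge-B$. Hence $\tilde\eta\ge-\frac18$. If also $\tilde\eta\le\frac18$, we put the sign switch of $g$ in $S_{i+1}$ and one gap switch in $S_i$, chosen as follows. No other switches are used.

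Call $\kappa\in\{K,K+1\}$ *blocked* if
$$\kappa t\eta+w\in[-\kappa C,\ \kappa(\tilde\alpha-\tfrac12))+t\mathbb Z\quad\text{for some real }w\in[0,C).$$
Suppose that both values are blocked. Then $Kt\eta$ and $(K+1)t\eta$ are within a constant of $t\mathbb Z$, and so is their difference $t\eta$. As $|t\eta|\le3t/16$, the number $t\eta$ is itself bounded by a constant. For large $t$, the number $Kt\eta+w$ must then lie in $[-KC,K(\tilde\alpha-\frac12))$ itself. This contradicts $t\eta\ge\tilde\alpha-\frac1{16}$. We choose the switch of an unblocked $\kappa$.

The symbols are now fixed, and it remains to build $y$. For any real $\gamma$ and prime $\pi$, a suitable residue of $\lfloor y/p\rfloor$ modulo $\pi$ guarantees $\|\gamma+y/(\pi p)\|\le1/\pi$. At each $p=t^i$ with $i\le h$, we can therefore prescribe $\lfloor y/p\rfloor$ modulo $\Pi$ so that (A2) holds with the intended symbol, (B1) holds, and for every $s$,
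$$\Bigl\|\frac{A_s}{\pi_sp}+\frac y{\pi'_sp}\Bigr\|\le\frac1{16},\qquad\Bigl\|\frac{A_s+y}{\pi_sp}-\beta_s\Bigr\|\le\frac1{16}.$$
Here $\beta_s=\frac12$ if $s\in S_i$, and $\beta_s=0$ otherwise. We realize these residues by choosing the digits of $y$ at positions $h,h-1,\dots,0$, in this order, from $[B..B+\Pi-1]$.

Conditions (A1)–(A6), (B1) and (B2) follow. The premise of (B3) is true only for $s\in S_i$. The selected gap tests are true by our choice of $\kappa$. The selected sign tests are true by (2), because $w\ge B$ gives $0\le\eta+w/t<\frac12$. ∎

### 3.3 A fixed base

**Proposition 3.3.** *For each $k\ge2$, some finite set of local conditions captures $\mathcal F$ in base $k$.*

A digit of $y$ may now be too small to hold even a state, so we record the run only at regularly spaced checkpoints. Checking the run between them involves all the $x_j$ together, which no local condition can do. We instead express the total error in a long block as a sum of a few terms, each depending on one form. There is enough room in $y$ to record these terms.

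**Checkpoints.** A *checkpoint* is a pair $\gamma=(q,\mathbf u)$ in $\Gamma=Q\times[0..k^2-1]^n$. Fix $T=k^\ell\ge12|\Gamma|^4$ with $\ell\ge2$. For checkpoints $\gamma=(q,\mathbf u)$ and $\gamma^+=(q^+,\mathbf u^+)$, let $Z(\gamma,\gamma^+)\subseteq(\mathbb R/\mathbb Z)^n$ consist of the points
$$\frac{\mathbf D+\mathbf u/k^2}T,\qquad\mathbf D\in[0..T-1]^n,$$
such that $\lfloor k^2\mathbf D/T\rfloor=\mathbf u^+$ and the $\ell$ base-$k$ digits of $\mathbf D$ can lead from $q^+$ to $q$.

Distances on the torus use the maximum norm, and the distance to the empty set is infinite. A sequence $\gamma_0,\dots,\gamma_h$ is *anchored* if $\mathbf u_0=\mathbf0$, the state $q_0$ is final, and $q_h$ is initial. Its $i$-th *error*, for $i<h$, is the distance from $\mathbf x/T^{i+1}$ to $Z(\gamma_i,\gamma_{i+1})$.

**Lemma 3.4.** *Let $h\ge1$ and $\max_j|x_j|<T^h/k$. If $\mathbf x\in\mathcal F(k)$, some anchored sequence $\gamma_0,\dots,\gamma_h$ has all errors at most $\frac1{4T}$. If some such sequence has all errors below $\frac1{2T}$, then $\mathbf x\in\mathcal F(k)$.*

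*Proof.* Let $\mathbf D_i$ be the base-$T$ digits of $\mathbf x$, and let $\mathbf f_i=\{\mathbf x/T^i\}$. Then $\mathbf f_{i+1}=(\mathbf D_i+\mathbf f_i)/T$ and $\lfloor k^2\mathbf f_{i+1}\rfloor=\lfloor k^2\mathbf D_i/T\rfloor$. For the first claim, take the states from an accepting run of length $\ell h$ and put $\mathbf u_i=\lfloor k^2\mathbf f_i\rfloor$.

For the second, we show by induction that $\mathbf u_i=\lfloor k^2\mathbf f_i\rfloor$. This is true for $i=0$. If it is true for $i$, then $\mathbf f_i$ is within $\frac14$ of $\mathbf u_i/k^2$. The error bound supplies a vector $\mathbf D$, as in the definition of $Z(\gamma_i,\gamma_{i+1})$, with $\mathbf D_i-\mathbf D$ within $\frac34$ of $T\mathbb Z^n$. Hence $\mathbf D=\mathbf D_i$. So $\mathbf u_{i+1}$ is correct, and $\mathbf D_i$ can lead from $q_{i+1}$ to $q_i$. These paths form an accepting run. ∎

**Detecting errors with a trigonometric polynomial.** Assign to the quadruples of checkpoints distinct even *codes* $s\ge0$ with $s+1\le T/6$. If $s$ codes $(\gamma,\gamma^+,\gamma',\gamma'^+)$ and $X=(X_1,X_2)\in(\mathbb R/\mathbb Z)^{2n}$, put
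$$\Delta_s(X)=\max\bigl(\operatorname{dist}(X_1,Z(\gamma,\gamma^+)),\ \operatorname{dist}(X_2,Z(\gamma',\gamma'^+))\bigr).$$
A point $(X,\theta)$ with $\theta\in[\frac sT,\frac{s+1}T]$ is *good* if $\Delta_s(X)\le\frac1{4T}$, and *bad* if $\Delta_s(X)\ge\frac1{2T}$.

Under $(X,\theta)\mapsto(X,2\theta)$, the good and the bad points have disjoint compact images in the torus. By the Urysohn and Stone–Weierstrass theorems, there is a real trigonometric polynomial $G$ with $|G|\le\frac12$ on the first image and $G\ge1$ on the second.

For an integer $N\ge100$, to be fixed shortly, define
$$\Psi(X,\theta)=G(X,2\theta)^{2\lceil\log_2N\rceil}\cos2\pi\theta.$$
For $\theta\in[0,\frac16]$ we have $\Psi\ge0$. Moreover, $\Psi\le N^{-2}$ at good points and $\Psi\ge\frac12$ at bad points. Expand
$$\Psi(X,\theta)=\sum_{j=1}^J\Psi_j(\boldsymbol\lambda_j\cdot X+c_j\theta),$$
where each $\Psi_j$ is a sinusoid of period $1$, and $\boldsymbol\lambda_j$ and $c_j$ are integral. The factor $\cos2\pi\theta$ makes every $c_j$ odd, and so nonzero. Since $G$ does not depend on $N$, both $J$ and $\max_j|c_j|$ are $(\log N)^{O(1)}$. Also, $W:=1+N\sup|\Psi|$ is $N^{O(1)}$. Round $W$ up to an integer.

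Put $\delta=1/(100JW)$, and let $E$ be the least power of $k$ with $E\ge\max_j|c_j|/\delta$. Then $E^{2J}=\exp((\log N)^{O(1)})$. We fix $N$ so large that $E^{2J}\le T^N$, and set $P_r=T^NE^r$ for $r\in[0..2J]$. Each $P_r$ divides $T^{2N}$.

Finally, define forms and functions
$$A_j=\boldsymbol\lambda_j\cdot(\mathbf x,\mathbf x/T^N),\qquad\Lambda_j=A_j+c_jy,\qquad\mu_j(\xi)=\sum_{i=1}^N\Psi_j(\xi/T^i).$$
Each $\mu_j$ is continuous and has period $T^N$. For every $p$,
$$\mu:=\sum_{j=1}^J\mu_j(\Lambda_j/p)=\sum_{i=1}^N\Psi\Bigl(\frac{\mathbf x}{pT^i},\frac{\mathbf x}{pT^{N+i}},\frac y{pT^i}\Bigr).\tag{3}$$

**The conditions.** A power $p$ is *active* if $p=T^{2Nb}$ for some $b\ge0$, and either $p=1$ or $p\le k\max_j|x_j|$. The first requirement is the test $p\equiv1\pmod{T^{2N}-1}$. Let $h$ be $2N$ times the number of active powers, so that $\max_j|x_j|<T^h/k$. We impose the following at active powers $p=T^{2Nb}$.

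- **(C1)** For $i\in[0..N-1]$, the base-$T$ digit of $y$ at position $v=2Nb+i$ is the code of $(\gamma_v,\gamma_{v+1},\gamma_{v+N},\gamma_{v+N+1})$, where $\gamma_0,\dots,\gamma_h$ is one anchored sequence common to all active $p$.

This is a local condition on $y$. It asks that the digits be codes, that overlapping entries agree, and that the two ends be correct. These requirements involve only $\lfloor y/p\rfloor\bmod T^{4N}$ and inequalities between $p$ and $\mathbf x$.

By periodicity and compactness, for each $j$ there is a finite union $U_j$ of rational intervals such that the function $\xi\mapsto\|\xi/P_{2j-1}-\mu_j(\xi)/(2W)\|$ is below $2\delta$ on $U_j+P_{2j-1}\mathbb Z$ and above $\delta$ off this set.

- **(C2)** $\Lambda_j/p\in U_j+P_{2j-1}\mathbb Z$ for each $j$.
- **(C3)** $\bigl\|\frac{A_j}{pP_{2j-1}}+\frac y{pP_{2j}}\bigr\|\le\delta$ for each $j$.
- **(C4)** $\|\omega\|\le\frac1{10W}$, where $\omega=\frac yp\sum_j\bigl(\frac{c_j}{P_{2j-1}}-\frac1{P_{2j}}\bigr)$.

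*Proof of Proposition 3.3.* Under (C1), the last coordinate of each point in (3) lies in $[\frac sT,\frac{s+1}T]$ modulo $1$, where $s$ is the corresponding code. Hence $0\le\mu\le W$. Subtracting the expression in (C3) from the one controlled by (C2), and summing over $j$, gives
$$\Bigl\|\omega-\frac\mu{2W}\Bigr\|\le3J\delta=\frac{0.03}W.\tag{4}$$

**Soundness.** If all the conditions hold, then (4) and (C4) give $\mu\le0.26$ at every active $p$. So no point in (3) is bad. All errors of the sequence are therefore below $\frac1{2T}$, and $\mathbf x\in\mathcal F(k)$ by Lemma 3.4.

**Completeness.** Let $\mathbf x\in\mathcal F(k)$, and take the sequence given by Lemma 3.4. We build $y$ from its least significant end. For each active $p$, we add
$$p\Bigl(\sum_{i=0}^{N-1}s_iT^i+\sum_{r=1}^{2J}v_rP_{r-1}\Bigr),\qquad v_r\in[0..E-1],$$
where the $s_i$ are the codes prescribed by (C1). The bracket is less than $T^{2N}$, so (C1) holds. Once the $s_i$ are written, every value $\mu_j(\Lambda_j/p)$ is fixed, because later additions to $y$ are multiples of $pT^N$.

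Choose $v_1,\dots,v_{2J}$ in order. The choice of $v_{2j-1}$ adds $c_jv_{2j-1}/E$ to $\Lambda_j/(pP_{2j-1})$. Modulo $1$, these increments form a subgroup with spacing at most $|c_j|/E\le\delta$, so some choice satisfies (C2). Likewise, $v_{2j}$ adds $v_{2j}/E$ to $y/(pP_{2j})$, so some choice satisfies (C3). Later additions change each of these quantities by an integer, and so preserve both conditions.

All the points in (3) are good, so $\mu\le1/N\le0.01$. Now (4) gives (C4). ∎

### 3.4 Combining the bases

*Proof of Theorem 1.2.* Guard the conditions of Proposition 3.2 by $t\ge t_0$. For each $k<t_0$, guard those of Proposition 3.3 by $t=k$. The guards are quantifier-free, so we obtain one finite set of local conditions capturing $\mathcal F$ in every base. Lemma 3.1 gives the two definitions.

For computability, first translate the automaton into a formula by [8]. Equivalence in all bases is decidable [8, Section 3.4], so we can enumerate formulas with the required prefix until an equivalent one appears. ∎

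## 4 One universal quantifier is not enough

Let $\mathcal S(k)$ be the set of non-negative integers whose base-$k^2$ digits all belong to $\{0,1\}$. The family $\mathcal S$ is recognizable: the base-$k$ digits must be $0$ at odd positions and at most $1$ at even positions. The next result strengthens the inexpressibility theorem of [7] from $\exists^*$ to $\exists^*\forall$.

**Proposition 4.1.** *For no $k\ge2$ is $\mathcal S(k)$ definable in base $k$ by an $\exists^*\forall$ formula. This remains true if the arguments of $V_k$ may be arbitrary integer affine forms.*

*Proof.* Suppose that $\exists\mathbf y\,\forall z\,\psi(x,\mathbf y,z)$ defines $\mathcal S(k)$. The atoms of $\psi$ have the shape $\ell\ge0$ or $V_k(\ell,\ell')$, for integer affine forms $\ell,\ell'$. We will move $x$ out of $\mathcal S(k)$ while preserving the universal statement.

Work in a non-principal ultrapower of $\mathbb Z$. We write $v=O(w)$ if $|v|\le cw$ for some standard $c$. Let $(m_i)$ be the Thue–Morse sequence, which contains no cube [1]. Take an infinite $\nu$, put $x=\sum_{i<\nu}m_ik^{2i}$, and let $\mathbf v=(x,\mathbf y)$ include witnesses for $x$.

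**Flat values.** An interval $[\alpha..\beta]$ with $\alpha\ge0$ is *long* if $\beta-\alpha$ is infinite. Call $v$ *flat* on it if $cv\equiv r\pmod{k^\beta}$ for some standard $c\ge1$ and some $r=O(k^\alpha)$. Flat values form a group that contains the standard integers. This group is *pure*: $v$ is flat whenever a nonzero standard multiple of $v$ is. Flatness passes to long subintervals.

The number $x$ is not flat on any long $[\alpha..\beta]\subseteq[0..2\nu]$. Otherwise $\{x/k^\beta\}$ would be infinitely close to a standard rational. The digits of $x$ at positions $\beta-1,\beta-2,\dots$ would then be eventually periodic, giving a cube in $(m_i)$.

For such an interval, consider the group of standard integer linear forms $L$ with $L(\mathbf v)$ flat on it. Choose $[\alpha..\beta]$ so that this group $\mathcal E$ has maximal rank. By purity, every long subinterval has the same group. The coordinate form $x$ is outside the rational span of $\mathcal E$. So there is a standard integer vector $\mathbf w$ annihilated by $\mathcal E$ whose first entry $w_1$ is nonzero. Scale $\mathbf w$ so that it is divisible by every nonzero coefficient of $z$ in $\psi$.

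**The perturbation.** Choose an even $j$ with $j-\alpha$ and $\beta-j$ both infinite. Put $K=k^2$, and take a standard $s$ with $K^{s-1}>|w_1|$. For some standard integer $g$,
$$(\lfloor x/k^j\rfloor\bmod K^s)+gw_1\in[2K^{s-1},3K^{s-1}).$$
Then $x+gw_1k^j$ has a base-$K$ digit equal to $2$. Hence, for $\mathbf v'=\mathbf v+gk^j\mathbf w$, there is a $z'$ with $\lnot\psi(\mathbf v',z')$.

Let $U^+$ be the set of values flat on some long interval with left endpoint $j$. Let $U^-$ be the set of values flat on some long interval with right endpoint $j$. Both are pure groups, and both contain $k^j$. The group $U^-$ contains all multiples of $k^j$. The group $U^+$ contains all values $O(k^j)$ and all multiples of $k^e$ with $e-j$ positive infinite. In particular, $U^+$ contains every power of $k$. By the choice of $[\alpha..\beta]$:

> $(*)$ If a standard affine form without $z$ has its value at $\mathbf v'$ in $U^+\cup U^-$, then its linear part belongs to $\mathcal E$. It therefore has the same value at $\mathbf v$ and $\mathbf v'$, and this value is flat on $[\alpha..\beta]$.

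Suppose that some form $\ell_0$ of $\psi$ has a nonzero coefficient $a_0$ of $z$ and has its value at $(\mathbf v',z')$ in $U^+$. Then choose $z$ with $\ell_0(\mathbf v,z)=\ell_0(\mathbf v',z')$, which is possible by the scaling of $\mathbf w$. If there is no such form, put $z=z'$.

Between $(\mathbf v,z)$ and $(\mathbf v',z')$, every form changes by a standard multiple of $k^j$. So membership in $U^+$ and $U^-$ is the same at both points. Moreover, *every form $\ell$ of $\psi$ with value in $U^+$ is unchanged.* If $\ell$ does not contain $z$, this is $(*)$. If its coefficient of $z$ is $a\ne0$, apply $(*)$ to $a_0\ell-a\ell_0$.

**All atoms are preserved.** A form that changes is not $O(k^j)$, so it keeps its sign. This handles the inequalities.

Suppose that $V_k(\ell,\ell')$ is true at exactly one of the two points. Then $\ell'$ is a power $k^e\in U^+$ and is unchanged. So $\ell$ changes, and its value is not in $U^+$. As $k^e$ divides $\ell$ at one of the points, $e-j$ is not positive infinite. Nor is $e<j$, since then $\ell$ would be unchanged modulo $k^{e+1}$.

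Thus $e-j$ is standard and non-negative, and both $\ell$ and $\ell'$ have values in $U^-$. The value $k^e$ is not flat on $[\alpha..\beta]$, so by $(*)$ the coefficient $a'$ of $z$ in $\ell'$ is nonzero. Let $a$ be the coefficient of $z$ in $\ell$. By $(*)$, the form $a'\ell-a\ell'$ is unchanged. Hence $\ell$ is unchanged, a contradiction.

It follows that $\lnot\psi(\mathbf v,z)$, contradicting the choice of the witnesses. ∎

*Proof of Theorem 1.3.* Recognizable families are closed under complement, by Theorem 1.1. So Theorem 1.2 makes all four listed prefixes complete, and adding dummy quantifiers preserves completeness.

A prefix containing none of the four belongs to $\exists^*$, $\exists^*\forall$, $\forall^*$ or $\forall^*\exists$. By Proposition 4.1, it fails in every base to define $\mathcal S$ or fails in every base to define its complement. ∎

## 5 Multiplication by $t$ in the existential fragment

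We now allow the function $x\mapsto t\cdot x$, so that linear constraints may have coefficients in $\mathbb Z[t]$. The following lemma recovers the multiplication of bounded variables.

**Lemma 5.1.** *For each $D\ge1$, one can construct an existential formula that, in every base $t$ and for all $a,b,c\in[0..t^D-1]$, is true if and only if $c=ab$.*

*Proof.* Let $s=t^{2D}-1$. Each of $a$, $c$ and $ab$ is less than $s$. The formula asserts that there are $P,X,u,v$ with
$$V_t(X,P)\lor V_t(X+P,P),\qquad0\le X<sP,$$
$$P=1+sb+s^2u,\qquad X=a+sc+s^2v.$$
If $c=ab$, take $P=t^{2Db}=(1+s)^b$ and $X=aP$. The binomial theorem supplies $u$ and $v$.

Conversely, the first line gives $X=a'P$ with $0\le a'<s$. Reducing the second line modulo $s$ gives $a'=a$. Reducing it modulo $s^2$ then gives $a+sab\equiv a+sc$. So $s$ divides $ab-c$, and $c=ab$. ∎

*Proof of Theorem 1.4.* Each fixed base has a decidable theory, uniformly in the base. This gives the upper bounds.

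Any equation between integer polynomials in $t$ and in variables bounded by fixed powers of $t$ can be expressed existentially. Indeed, move terms so that both sides have non-negative coefficients, and name all intermediate sums and products. These lie in $[0..t^D-1]$ for a computable $D$. We impose this bound and apply Lemma 5.1 to each product.

Deciding whether $f\in\mathbb Z[a_1,\dots,a_n]$ has a zero in $\mathbb N^n$ is $\Sigma^0_1$-complete [9]. Such a zero exists if and only if
$$\exists\mathbf a\in[0..t-1]^n\colon\ f(\mathbf a)=0$$
is true in some base. This proves the claim for EXISTENCE.

For UNIVERSALITY, let $\langle\cdot\rangle\colon\mathbb N^n\to\mathbb N$ be the iterated Cantor pairing. It is a bijection given by a rational polynomial, and $a_i\le\langle\mathbf a\rangle$ for all $i$. Compute $d$ such that $f(\mathbf a)^2\le t^d$ for all $t\ge2$ and $\mathbf a\in[0..t-1]^n$. After clearing denominators, the sentence
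$$\exists\mathbf a\in[0..t-1]^n\ \exists w\in[0..t^d-1]\colon\quad t-2=\langle\mathbf a\rangle\ \land\ f(\mathbf a)^2=w+1$$
is expressible existentially. It is true in every base if and only if $f$ has no zero in $\mathbb N^n$. Negating it gives the claim for $\forall^*$ sentences. ∎

## 6 Conclusion

Treating the base as a parameter costs no quantifiers. The complete prefixes are the same as in a fixed base, and the four minimal ones all have length three. Multiplication by the base, in contrast, makes both decision problems undecidable without any alternation.

We have not optimized the size of the formulas in Theorem 1.2. A natural next question is how small an $\exists\forall\forall$ definition can be in terms of the automaton, particularly in a fixed base.
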